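\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\def\cP{{\mathcal P}} \def\cQ{{\mathcal Q}} \def\cR{{\mathcal R}}
\def\cV{{\mathcal V}} \def\cW{{\mathcal W}} \def\cD{{\mathcal D}}
\def\bC{{\mathbb C}} \def\bR{{\mathbb R}} \def\fg{{\mathfrak g}}
\def\om{\omega} \def\de{\delta} \def\De{\Delta} \def\si{\sigma}
\def\vp{\varphi} \def\fr{{\mathbf e}} \def\sM{{\mathsf M}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Riem}{\mathrm{Riem}}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\begin{document}

\noindent{\LARGE\bf Conformally covariant Wick polynomials: The scalar field with derivatives and in every dimension.}

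\bigskip
\noindent Claude. Autonomous unpublished manuscript

\bigskip
{\small\noindent{\bf Abstract.}
Pinamonti proved that, in four dimensions, the Wick powers of the conformally coupled scalar field can be renormalized so as to be conformally covariant. We solve the corresponding problem for all scalar polynomials in the field, the curvature and their derivatives of any order, in every dimension $d\geq 3$. We show that every classically covariant polynomial $F$ has a quantization whose conformal anomaly contains no derivative of the conformal factor. It has an exactly covariant quantization if and only if it is annihilated by contraction with the logarithmic coefficient of the Hadamard parametrix. Rigid dilations therefore detect the only obstruction. In particular, conformally covariant Wick powers exist precisely when $d$ is odd or $d=4$. In the other dimensions we give their exact logarithmic transformation law.}

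\section{Introduction}

In the approach of Brunetti, Fredenhagen and Verch \cite{BFV}, a quantum field is a natural transformation between functors defined on spacetimes and isometric embeddings. Pinamonti \cite{Pi} enlarged the morphisms to conformal embeddings. His main theorem says that, for $d=4$, the renormalization freedom of Hollands and Wald \cite{HW01} can be fixed so that each Wick power $\vp^n$ remains natural. Two questions are left open there. One concerns higher dimensions, for which a case by case study of the Hadamard coefficients is proposed. The other concerns fields with derivatives, for which only an identically vanishing example is given.

Later results known to us concern particular fields or low weights. Fr\"ob and Zahn \cite{FZ} develop a cohomological theory of Weyl anomalies of time ordered products and apply it to the four dimensional $\vp^4$ interaction. The covariant Wick square in $d=4$ reappears in \cite{DKU}. Farnsworth, Luty and Prilepina \cite{FLP} and Wu \cite{Wu} solve the consistency conditions, by listing the possible terms, for scalar operators of weight at most $d\le 6$. In Riemannian signature, the logarithmic coefficient of the Green function on the diagonal is conformally covariant \cite{PR}. Ludewig \cite{Lu} proves that the constant term, which is the analogue of the Wick square, is covariant in odd dimensions, and describes its variation in even ones.

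Here we treat all scalar fields, with no bound on the weight, the number of derivatives or the dimension. Let $\cV$ be the operator that contracts two factors of $\vp$ with the coefficient $v(x,y)$ of the logarithm in the Hadamard parametrix. Theorem \ref{main} states that every classical conformal field $F$ of weight $\De$ is the leading term of a Wick polynomial $\Phi$ which, under $g\mapsto e^{2\om}g$, transforms as
$$
\Phi(x)\longmapsto e^{-\De\,\om(x)}\,e^{-\om(x)\cV}\,\Phi(x).
$$
It also states that $F$ has an exactly covariant quantization if and only if $\cV F=0$. The theorem of \cite{Pi} is the case $d=4$, $F=\vp^n$. Theorem \ref{powers} settles the question on Wick powers in all dimensions $d\ge3$.

The odd dimensional case is easy, and is the Lorentzian counterpart, to all orders, of the result of \cite{Lu}. The work lies in even dimensions. There we reduce the anomaly to a cocycle of the special conformal generators, using Graham's normal scale \cite{FG} and the Weyl covariant derivative in the form given by Boulanger \cite{Bo}. A central character argument, whose idea is that of Casselman and Osborne \cite{CO}, removes the cocycle for all but finitely many weights. For the remaining weights we show that linearized conformal gravity has no nontrivial conserved current of the required type.

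The rest of this section fixes the framework. The second section contains the transformation law of the parametrix and the vanishing result for cocycles. The theorems are proved in the third section, and the fourth gives examples with derivatives. The exceptional weights are treated in the appendix.

\subsection{Classical conformal fields}

Spacetimes $(M,g)$ are globally hyperbolic, oriented and time oriented, of dimension $d\geq3$ and signature $(-+\dots+)$. We set
$$
\de=\frac{d-2}{2},\qquad P=-\Box+\xi R,\qquad \xi=\frac{d-2}{4(d-1)} .
$$
The Weyl tensor is $W$ and the Schouten tensor is $S$.

Let $\fr$ be an oriented and time oriented orthonormal frame at a point $p$. We denote by $\cP$ the algebra of complex polynomials in the components of $\nabla^k\Riem$ and $\nabla^k\vp$, $k\geq 0$, regarded as functions of $(g,\vp,\fr)$. The field $\vp$ is an arbitrary smooth function. The \emph{degree} of a monomial is its degree in $\vp$. Its \emph{weight} is computed by assigning $k+2$ to $\nabla^k\Riem$ and $k+\de$ to $\nabla^k\vp$.

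Changes of frame make each weight space a finite dimensional, hence completely reducible, representation of the Lorentz algebra. The words \emph{scalar}, \emph{covector} and \emph{tensor} refer to this action. Complete reducibility will be used without comment to choose preimages covariantly.

For a real smooth function $\om$ we put
$$
X^\om(g,\vp,\fr)=X(e^{2\om}g,\;e^{-\de\om}\vp,\;e^{-\om}\fr),
\qquad\text{so that}\quad (X^\om)^{\om'}=X^{\om+\om'} .
$$

\begin{definition}
A {\bf classical conformal field} of weight $\De$ is a scalar $F\in\cP$ such that $F^\om=e^{-\De\om}F$ for every $\om$.
\end{definition}

The parts of fixed degree of such a field are again classical conformal fields.

\subsection{Wick polynomials and natural transformations}

A Hadamard two-point function $w$ is a bisolution of $P$ which satisfies the microlocal spectrum condition and whose antisymmetric part is fixed by the commutation relations. These properties pass from $w$ to $e^{-\de\om(x)-\de\om(y)}w(x,y)$ when $g$ is replaced by $e^{2\om}g$ \cite{Pi}. By \cite{Ra,SV}, near the diagonal $w$ differs by a smooth symmetric function from the parametrix
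$$
H=\frac{U}{\si_\epsilon^{\,\de}}+v\,\log\frac{\si_\epsilon}{\mu^2}.
$$
Here $\si$ is half the signed squared geodesic distance, $\mu$ is a fixed length, and $v=0$ if $d$ is odd. The series defining $U$ and $v$ are summed with cutoffs as in \cite{HW01}. Only their jets on the diagonal will matter. These jets are polynomials in the curvature and its derivatives, $v$ is symmetric, and $P_xv$ vanishes to all orders on the diagonal \cite{Mo,DF}. Square brackets denote restriction to the diagonal.

For a smooth symmetric function $b(x,y)$ and a polynomial functional $G$ of $\vp$, let $\Gamma_bG$ be one half of the second derivative of $G$ evaluated on $b$. The operators $\Gamma_b$ commute with each other and lower the degree by two. We define
$$
\cV=2\Gamma_v:\cP\to\cP .
$$
This operator preserves the weight and commutes with $\nabla$ and with changes of frame. For instance, $\cV\vp^n=n(n-1)[v]\vp^{n-2}$.

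We use the off-shell Wick algebra $\cW(M,g)$ in its functional form \cite{BDF,FZ}. Its elements are families $(X_w)$ of polynomial functionals of $\vp$, subject to a wave front set condition, with $X_{w'}=e^{\Gamma_{w'-w}}X_w$. A conformal embedding acts by the weighted pullback of $\vp$ and $w$. Normal ordering with respect to $H$ is
$$
\no{G}=e^{\Gamma_{w-H}}G,\qquad G\in\cP,
$$
which is a function of $(g,\vp,\fr,w)$. We call $\cQ$ the space of these functions, and define $X^\om$ on $\cQ$ by transforming $w$ as well. Since $e^{\Gamma_{w-H}}$ is invertible, $\no G$ determines $G$. The weight and the degree of $\no G$ are those of $G$, and its \emph{leading term} is the part of $G$ of highest degree. Note that $\cV\no G=\no{\cV G}$.

\begin{definition}
A {\bf Wick polynomial} is a scalar $\Phi\in\cQ$. It is {\bf conformally covariant} of weight $\De$ if $\Phi^\om=e^{-\De\om}\Phi$ for every $\om$.
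\end{definition}

A conformal embedding is a rescaling followed by an isometric embedding. The condition therefore says that $f\mapsto\int f\,\Phi\,d\mu_g$ is a natural transformation from test functions of weight $d-\De$ to $\cW$, as required in \cite{Pi}. The terms of lower degree in $G$ account for the renormalization freedom of \cite{HW01,HW05}.

\section{The model under conformal transformations}

\subsection{Transformation of the Hadamard parametrix}

Hats denote the objects of $\hat g=e^{2\om}g$, and a prime denotes multiplication by $e^{\de\om(x)+\de\om(y)}$. The function
$$
A_\om=\hat H'-H
$$
is smooth near the diagonal, because both terms differ from $w$ by a smooth function.

\begin{lemma}\label{had}
If $d$ is odd, $A_\om$ vanishes to all orders on the diagonal. If $d$ is even, then to all orders on the diagonal $\hat v'=v$, and $A_c=2cv$ for constant $c$. Moreover the $j$-th derivatives of $A_\om$ on the diagonal are universal tensor polynomials in $\nabla^k\Riem$ and $\nabla^k\om$, $k\ge0$. They have weight $2\de+j$ if $\nabla^k\om$ is given weight $k$.
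\end{lemma}

\begin{proof}
Fix $x$, write $y=\exp_x\zeta$ and expand in Taylor series in $\zeta$. Then $\si$ is an irreducible indefinite quadratic form. The two metrics have the same light cones, so every homogeneous term of $\hat\si$ vanishes where $\si$ does and is divisible by $\si$. Thus $\hat\si=\si f$ with a formal series $f=e^{2\om(x)}+\dots$. Along a spacelike ray $t\zeta$, as $t\downarrow0$, we obtain the asymptotic expansion
\begin{equation}\label{asym}
A_\om\sim(\hat U'f^{-\de}-U)\,\si^{-\de}+(\hat v'-v)\log\frac{\si}{\mu^2}+\hat v'\log f .
\end{equation}
It must agree with the Taylor series of $A_\om$.

If $d$ is odd, each homogeneous Taylor term of $A_\om$ is therefore $\si^{-\de}$ times a polynomial. As $\si^\de$ is not a rational function, the term vanishes.

If $d$ is even, the terms in $\log t$ must cancel, so $\hat v'=v$. For constant $\om=c$ we have $f=e^{2c}$ and $\hat U=U$, which gives $A_c=2cv$. Hence $A_{\om+c}=A_\om+2cv$, and we may assume $\om(x)=0$. The geodesic and transport equations then express the Taylor coefficients of $f$ and $\hat U'$ as homogeneous polynomials in $\nabla^k\Riem$ and $\nabla^k\om$. By \eqref{asym} the same holds for $A_\om$, since exact division by $\si^\de$ is a linear operation with constant coefficients. The derivatives that involve $x$ are found by differentiating these coefficients along the diagonal.
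\end{proof}

Since $(\hat w-\hat H)'=w-H-A_\om$, the lemma yields, for all $G\in\cP$,
\begin{equation}\label{law}
(\no G)^\om=\no{e^{-\Gamma_{A_\om}}G^\om},\qquad (\cV G)^\om=\cV(G^\om).
\end{equation}
In particular the part of highest degree transforms classically. If $X\in\cQ$ has weight $\De$ and $c$ is constant, then
\begin{equation}\label{rigid}
X^c=e^{-\De c}e^{-c\cV}X .
\end{equation}

\subsection{Reduced fields and the conformal algebra}

We call $X$ in $\cP$ or $\cQ$ \emph{reduced} if $X^\om=X$ at $p$ whenever $\om(p)=0$ and $d\om(p)=0$. The reduced elements of $\cP$ form an algebra $\cR$, whose part of degree $m$ is $\cR^m$. The next lemma uses the normal scale of \cite[Ch.~8]{FG}.

\begin{lemma}\label{proj}
On each of $\cP$ and $\cQ$ there is a projection $\pi$ onto the reduced elements which preserves the weight and commutes with $\cV$ and with changes of frame. It annihilates the totally symmetrized tensors $\Sym\nabla^kS$. If $Z\in\cR^m$, then $\pi\no Z-\no Z$ has degree at most $m-2$.
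\end{lemma}

\begin{proof}
We have $\hat S_{ab}=S_{ab}-\nabla_a\nabla_b\om+\nabla_a\om\nabla_b\om-\frac12g_{ab}\nabla^c\om\nabla_c\om$. Hence $\Sym\hat\nabla^k\hat S$ equals $-\Sym\nabla^{k+2}\om$ plus terms containing at most $k+1$ derivatives on each $\om$. By recursion there is a unique jet $\om_g$ at $p$, vanishing together with its differential, for which all $\Sym\hat\nabla^k\hat S$ vanish at $p$. Each $\nabla^k\om_g(p)$ is a curvature polynomial of weight $k$.

Set $\pi X=X^{\om_g}$. If $\om$ vanishes at $p$ with its differential, uniqueness gives $\om_{e^{2\om}g}=\om_g-\om$, so $\pi X$ is reduced. Clearly $\pi$ fixes reduced elements and annihilates $\Sym\nabla^kS$. The other assertions follow from Lemma \ref{had} and \eqref{law}.
\end{proof}

Let $s_\om X=\frac{d}{dt}X^{t\om}|_{t=0}$ and $\om_a=\nabla_a\om$. If $X$ is reduced and $\om(p)=0$, then $s_\om X$ depends only on $d\om(p)$. We define $K_a$ by
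$$
s_\om X=\om^aK_aX\qquad(\om(p)=0).
$$
Because rescalings commute, $K_aX$ is reduced and $K_aK_b=K_bK_a$. The operators $K_a$ lower the weight by one and commute with $\cV$. By \eqref{law}, if a reduced $X\in\cQ$ has degree at most $m$, then its part $Z$ of degree $m$ lies in $\cR^m$, and the part of degree $m$ of $K_aX$ is $K_aZ$.

Suppose that $X\in\cQ$ is reduced, has weight $\De$ and satisfies $K_aX=0$. For $\om(p)=0$ we get $\frac d{dt}X^{t\om}=(s_\om X)^{t\om}=0$ at $p$. Splitting a general $\om$ as $\om(p)+(\om-\om(p))$ and using \eqref{rigid}, we find
\begin{equation}\label{loglaw}
X^\om=e^{-\De\om}\sum_{j\geq0}\frac{(-\om)^j}{j!}\,\cV^jX .
\end{equation}
The sum is finite, and $\om$ is evaluated at the same point as the fields. Our task is thus to solve $K_aX=0$.

On $\cR$ we introduce the weight operator $\Lambda$, the Lorentz generators $J_{ac}$, normalized on covectors by $J_{ac}X_b=\eta_{cb}X_a-\eta_{ab}X_c$, and, following \cite{Bo},
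$$
D_a=\nabla_a+S_{ab}K^b .
$$
Let $I\subset\cP$ be the ideal generated by the components of all $\nabla^k\Riem$.

\begin{lemma}\label{module}
Let $N$ be $\cR^m$ or $\cR^m\cap\ker\cV$, and put $N_r=N\cap I^r$. The operators $D,K,J,\Lambda$ preserve $N_r$. On $N_r/N_{r+1}$ they define a representation of the conformal algebra $\fg=\mathfrak{so}(d+2,\bC)$.
\end{lemma}

\begin{proof}
The variation of the Levi-Civita connection gives, in frame components,
$$
s_\om\nabla_aX=\nabla_a s_\om X-\om\nabla_aX-\om^cJ_{ac}X,\qquad
s_\om S_{ab}=-2\om S_{ab}-\nabla_a\om_b .
$$
For $X\in\cR$ of weight $\De$ we have $s_\om X=-\De\om X+\om^cK_cX$. The second derivatives of $\om$ cancel in the variation of $D_aX$, and we are left with
$$
s_\om D_aX=-(\De+1)\om D_aX+\om^c\,(D_aK_c-\De\eta_{ac}-J_{ac})X .
$$
So $D_aX$ is reduced and $[K_c,D_a]=-\eta_{ac}\Lambda-J_{ac}$. All four operators preserve the degree and commute with $\cV$, hence they preserve $N$.

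Clearly $\nabla$, $J$ and $\Lambda$ preserve $I^r$. To compute $K_a$, take $\om$ linear in normal coordinates. By the Ricci identity, its covariant derivatives of order at least two at $p$ then contain a curvature factor. Each term of $s_\om\nabla^k\Riem$ contains either a curvature factor or $\nabla^{k+2}\om$. As $s_\om$ is a derivation, $K_a$ preserves $N_r$.

It follows that $D_a$ agrees with $\nabla_a$ on $N_r$ modulo $I^{r+1}$. Since $[\nabla_a,\nabla_b]I^r\subset I^{r+1}$, the $D_a$ commute on $N_r/N_{r+1}$. Finally, $D_a$ and $K_a$ are covectors of weights $1$ and $-1$. These are the defining relations of $\fg$.
\end{proof}

\subsection{Solution of the consistency condition}

In this subsection $d$ is even. A covector $C_a$ is \emph{closed} if $K_aC_b=K_bC_a$, and \emph{exact} if $C_a=K_aZ$ for a scalar $Z$.

Let $\sM(\De,\ell)$ be the generalized Verma module generated by an irreducible Lorentz representation $\ell=(\ell_1,\dots,\ell_{d/2})$ of weight $\De$ annihilated by $K$. The centre of $U(\fg)$ acts on it by a character. By Harish-Chandra's theorem \cite[\S1.10]{Hu}, two such modules can have the same character only if their lists
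\begin{equation}\label{list}
\big(\tfrac d2-\De,\ \ell_1+\tfrac d2-1,\ \ell_2+\tfrac d2-2,\ \dots,\ \ell_{d/2}\big)
\end{equation}
agree up to order and signs.

\begin{lemma}\label{central}
Let $N$ be a $\fg$-module which is a direct sum of finite dimensional weight spaces with nonnegative weights, and let $\De>0$. Every closed covector of weight $\De-1$ in $N$ is exact, unless one of the following holds:
\begin{itemize}
\item[(a)] $d-\De<\De$ and $N$ contains a nonzero scalar of weight $d-\De$;
\item[(b)] $\De\ge d$ and $N$ contains a nonzero symmetric trace-free tensor of rank $\De-d+1$ and of weight $1$ or $d-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C_a$ be closed. The tensor $K_{a_1}\cdots K_{a_{j-1}}C_{a_j}$ is totally symmetric, has weight $\De-j$ and vanishes for $j>\De$. The submodules generated by these tensors form a finite decreasing filtration. Each successive quotient is a sum of quotients of modules $\sM(\De',(l,0,\dots,0))$, where $\De'<\De$ and $N$ contains a nonzero symmetric trace-free tensor of rank $l$ and weight $\De'$.

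Let $\chi$ be the character of $\sM(\De,0)$. If one of these modules has character $\chi$, then
$$
\{\,|\tfrac d2-\De'|,\ l+\tfrac d2-1\,\}=\{\,|\tfrac d2-\De|,\ \tfrac d2-1\,\}
$$
as unordered pairs. For $l=0$ this gives (a), and for $l\geq1$ it gives (b). If neither holds, each successive quotient is annihilated by a central element on which $\chi$ equals $1$. The product $z$ of these elements satisfies $zC_a=0$ and $\chi(z)=1$.

Adjoin to $N$ a scalar $s$ of weight $\De$ with $K_as=C_a$. As $C_a$ is closed, $N\oplus\bC s$ is a module over the subalgebra $\mathfrak p$ spanned by $K,J,\Lambda$. Inducing to $\fg$ and pushing out along the action map $U(\fg)\otimes_{U(\mathfrak p)}N\to N$, we obtain an exact sequence of $\fg$-modules
$$
0\to N\to E\to\sM(\De,0)\to0
$$
in which $s\in E$ maps to the generator. The scalar $Z=(1-z)s$ maps to zero, so it lies in $N$. It satisfies $K_aZ=(1-z)C_a=C_a$.
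\end{proof}

\begin{proposition}\label{vanish}
Let $d$ be even and let $N$ be $\cR^m$ or $\cR^m\cap\ker\cV$. Suppose that $m=0$ and $\De=2\de$, or that $\De\geq(m+2)\de+4$. Then every closed covector of weight $\De-1$ in $N$ is exact in $N$.
\end{proposition}

\begin{proof}
In a given weight $N_r=0$ for large $r$. It is therefore enough to prove exactness in each $N_r/N_{r+1}$, to which Lemma \ref{central} applies by Lemma \ref{module}. A tensor type that is absent from a weight space of $\cR^m$ is also absent from these subquotients.

Let $m=0$ and $\De=d-2$. Only (a) could occur, and it requires a scalar of weight $2$. Since $\pi S=0$, the weight $2$ part of $\cR^0$ is spanned by the components of $W$ and contains no scalar.

Now let $\De\geq(m+2)\de+4\geq d+2$. Then (a) is impossible. So is the weight $1$ case of (b), because the only elements of $\cP$ of weight $1$ are the multiples of $\vp$ for $d=4$.

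The eigenvalues of a boost generator are at most $k+2$ on $\nabla^k\Riem$ and at most $k$ on $\nabla^k\vp$. On a symmetric trace-free tensor of rank $l$ the eigenvalue $l$ occurs. The remaining case of (b) thus requires
$$
m\de+3\ \le\ \De-d+1\ \le\ d-1-m\de .
$$
As $d-1=2\de+1$, this forces $m=0$ and $d+2\le\De\le2d-2$. In particular $N=\cR^0$.

For $d=4$ this leaves $\De=6$, and a symmetric trace-free tensor of rank $3$ and weight $3$. In $\nabla\Riem$ this type occurs only inside $\Sym\nabla S$, which $\pi$ annihilates. For $d\geq6$ the remaining weights are covered by Proposition \ref{window} of the appendix.
\end{proof}

\section{Wick polynomials as natural transformations}

\subsection{The criterion for conformal covariance}

\begin{theorem}\label{main}
Let $d\geq3$, and let $F\neq0$ be a classical conformal field of weight $\De$, homogeneous of degree $n$.
\begin{itemize}
\item[(i)] There is a Wick polynomial $\Phi$ of weight $\De$ with leading term $F$ such that, for every $\om$,
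$$
\Phi^\om=e^{-\De\om}\sum_{j\geq0}\frac{(-\om)^j}{j!}\,\cV^j\Phi .
$$
\item[(ii)] $F$ is the leading term of a conformally covariant Wick polynomial if and only if $\cV F=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $\no G$ is conformally covariant, of some weight $\lambda$, with leading term $F$. Split $G$ into parts $G_\kappa$ of weight $\kappa$. By \eqref{rigid},
\begin{equation}\label{nec}
\sum_\kappa e^{-\kappa c}\,\no{e^{-c\cV}G_\kappa}=e^{-\lambda c}\,\no G\qquad(c\in\bR).
\end{equation}
The functions $c^je^{-\kappa c}$ are linearly independent, so $\cV G_\kappa=0$ for all $\kappa$. The part of degree $n-2$ of $\cV G$ is $\cV F$, which therefore vanishes.

It remains to construct $\Phi$ as in (i), in such a way that $\cV\Phi=0$ whenever $\cV F=0$. If $d$ is odd or $n\le1$, then $\Phi=\no F$ works, by Lemma \ref{had} and \eqref{law}.

Let $d$ be even and $n\geq2$. The element $-1\in SO(d,\bC)$ acts on the monomials of $F$ by $(-1)^{\De-n\de}$, so $\De-n\de$ is an even nonnegative integer. The following three cases are thus exhaustive.

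\smallskip\noindent\emph{First case: $\De\geq n\de+4$, or $F=\vp^2$.}
Start from $X=\pi\no F$. This is a reduced scalar of weight $\De$ with leading term $F$. As $K_aF=0$, Lemma \ref{proj} shows that $K_aX$ has degree at most $n-2$. If $\cV F=0$, then $\cV X=0$.

Suppose that $K_aX$ has degree at most $m$, where $0\le m\le n-2$, and let $C_a\in\cR^m$ be its part of degree $m$. Taking the part of degree $m$ of $K_aK_bX=K_bK_aX$, we see that $C_a$ is closed. If $\cV X=0$, then also $\cV C_a=0$. Proposition \ref{vanish} provides a scalar $Z\in\cR^m$ of weight $\De$ with $K_aZ=C_a$, and with $\cV Z=0$ if $\cV X=0$.

Replace $X$ by $X-\pi\no Z$. This preserves all the listed properties of $X$, and $K_aX$ now has degree less than $m$. After finitely many steps $K_aX=0$, and \eqref{loglaw} shows that $\Phi=X$ is as required.

\smallskip\noindent\emph{Second case: $\De=n\de$.}
Up to a factor, $F=\vp^n$. The first case gives $\Phi_2=\no{\vp^2+\beta}$, where $\beta$ is a curvature scalar of weight $2\de$. Thus $\Phi_2=\vp^2+\rho$ with $\rho=[w-H]+\beta$, and the law in (i) for $\Phi_2$ reads
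$$
\rho^\om=e^{-2\de\om}\,(\rho-2\om[v]).
$$
Define
\begin{equation}\label{Phin}
\Phi_n=\no{e^{\frac12\beta\partial_\vp^2}\vp^n}=e^{\frac12\rho\,\partial_\vp^2}\vp^n .
\end{equation}
Then $\Phi_n^\om=e^{-n\de\om}e^{-\om[v]\partial_\vp^2}\Phi_n$. This is (i), because $\cV=[v]\partial_\vp^2$ on polynomials in the undifferentiated field. If $\cV F=0$, then $[v]=0$ and $\cV\Phi_n=0$.

\smallskip\noindent\emph{Third case: $\De=n\de+2$.}
Now $F$ is a combination of $\vp^{n-1}P\vp$, $R\vp^n$ and $\vp^{n-2}\nabla^a\vp\nabla_a\vp$. The first of these is covariant. Varying $\Box\om(p)$ excludes the second, and varying $d\om(p)$ then excludes the third. So we may take $F=\vp^{n-1}P\vp$.

Let $\Phi=\Phi_{n-1}\,P\vp$, the pointwise product of functionals. For a polynomial $Y$ in the undifferentiated field,
\begin{equation}\label{leib}
e^{\Gamma_b}(Y\,P\vp)=(e^{\Gamma_b}Y)\,P\vp+[P_xb]\;e^{\Gamma_b}\partial_\vp Y .
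\end{equation}
Write $\Phi_{n-1}=\no Y$ and take $b=w-H$. Since $P_xw=0$, we get $\Phi=\no{Y\,P\vp+[P_xH]\partial_\vp Y}$. The coefficient $[P_xH]$ is a curvature scalar of weight $d$ \cite{Mo}, so $\Phi$ is a Wick polynomial of weight $\De$ with leading term $F$.

Taking $b$ proportional to $v$ in \eqref{leib} and using $[P_xv]=0$, we find $\cV^j\Phi=(\cV^j\Phi_{n-1})P\vp$. Hence (i) follows from the second case and the covariance of $P\vp$. If $\cV F=0$, then $n=2$ or $[v]=0$, and in both cases $\cV\Phi=0$.
\end{proof}

All the operations used are real. If $F$ is real, taking the real part of the coefficients gives a Hermitian field with the same properties.

By \eqref{law}, the leading term of any conformally covariant Wick polynomial is a classical conformal field. Induction on the degree then gives the following classification.

\begin{corollary}
Choose a basis, homogeneous in the degree, of the classical conformal fields of weight $\De$ annihilated by $\cV$. Their quantizations in Theorem \ref{main}(ii) form a basis of the conformally covariant Wick polynomials of weight $\De$.
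\end{corollary}

\noindent{\bf Remark:}
In \cite{Pi} the field equation is imposed on the algebra. Our existence statements pass to that quotient. If covariance is required only there, \eqref{nec} holds on solutions. Replacing $\vp$ by $t\vp$ to isolate the highest degree, we conclude that $\cV F$ must vanish on all solutions.

\subsection{Wick powers in general dimension}

\begin{theorem}\label{powers}
Let $d\geq3$ and $n\geq2$. A conformally covariant Wick polynomial with leading term $\vp^n$ exists, with or without the field equation, if and only if $d$ is odd or $d=4$. In every dimension there is a curvature scalar $\beta$ such that the Wick powers \eqref{Phin} satisfy, for all $n$,
$$
\Phi_n^\om=e^{-n\de\om}\sum_{2j\le n}\frac{n!}{j!\,(n-2j)!}\,\big(-\om[v]\big)^j\,\Phi_{n-2j}.
$$
\end{theorem}

\begin{proof}
The formula was obtained above, with $\beta=0$ for odd $d$. Solutions take arbitrary values at a point. By Theorem \ref{main} and the remark, it suffices to show that, for even $d$, $[v]$ vanishes on all spacetimes exactly when $d=4$.

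The function $[v]$ is a nonzero constant times $[a_\de]$ \cite{DF}, where the DeWitt coefficients $a_j$ are the smooth solutions of
$$
\nabla^b\si\nabla_ba_j+\big(j+\tfrac12\Box\si-\tfrac d2\big)a_j=-Pa_{j-1},\qquad a_{-1}=0,\quad [a_0]=1 .
$$
For $d=4$ we have $[a_1]=(\frac16-\xi)R=0$.

For $d\geq6$, take the product of $(d-3)$-dimensional Minkowski spacetime with the unit sphere $S^3$, and let $r$ be the distance on the sphere. Then $R=6$, $\frac12\Box\si-\frac d2=r\cot r-1$ and $a_0=r/\sin r$. One computes $\Box a_0=a_0$, so $-Pa_0=(1-6\xi)a_0$. The recursion is solved by $a_j=(1-6\xi)^ja_0/j!$, whence
$$
[a_\de]=\frac1{\de!}\left(\frac{4-d}{2(d-1)}\right)^{\de}\neq0 .
$$
This concludes the proof.
\end{proof}

\section{Final comments}

We illustrate the criterion in four dimensions. There $[v]=0$, and symmetry gives $[\nabla_av]=0$. Differentiating along the diagonal, we get $[\nabla_a\nabla_{b'}v]=-[\nabla_a\nabla_bv]$, where the primed index refers to the second point. This tensor is trace-free because $P_xv=0$.

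Put $W^2=W_{abcd}W^{abcd}$ and $u_a=4W^2\nabla_a\vp-\vp\nabla_aW^2$. The covector $u_a$ is conformally covariant, and the relations above show that $\cV(\vp^ku^au_a)=0$. Hence all the fields $\vp^ku^au_a$, $k\ge0$, have conformally covariant quantizations. They contain derivatives and do not vanish on solutions.

On the other hand, let $\Theta_{ab}$ be the trace-free part of $\vp\nabla_a\nabla_b\vp-2\nabla_a\vp\nabla_b\vp-S_{ab}\vp^2$. It is proportional to the trace-free part of the improved stress tensor, and is classically covariant. We have $\cV\Theta_{ab}=6[\nabla_a\nabla_bv]$, which by the expansions in \cite{DF} is a nonzero multiple of the Bach tensor $B_{ab}$. So the classical conformal field $B^{ab}\Theta_{ab}$ has no covariant quantization, although it has one with the logarithmic law.

In every dimension $v$ vanishes on conformally flat spacetimes, by Lemma \ref{had}. On this class all the fields of Theorem \ref{main}(i) are exactly covariant.

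Two questions are not addressed here. In even dimensions we have considered scalars only, and Lemma \ref{central} would have other exceptions for tensor fields. Furthermore, apart from the Wick powers, each field has been renormalized separately. We do not claim that a single modification of $H$ produces all of them.

\appendix
\section{The exceptional weights}

Throughout the appendix $d\geq6$ is even. Our aim is the following statement.

\begin{proposition}\label{window}
Let $d+2\le\De\le2d-2$. Every closed covector of weight $\De-1$ in $(\cR^0\cap I^r)/(\cR^0\cap I^{r+1})$ is exact.
\end{proposition}

\subsection{The linearized Weyl tensor}

Let $\cD=\bC[D_1,\dots,D_d]$ and write $\Box=D^aD_a$. Tensor products are taken over $\bC$, and $\cD$ acts on them by the Leibniz rule. Such a product is a free $\cD$-module as soon as one factor is free.

Let $E_1$ be the free $\cD$-module of linear differential expressions, with constant coefficients, in a symmetric trace-free tensor $h$. Let $E_0$ be the same for a covector $\epsilon$. Substituting for $h$ the trace-free part of $D_{(a}\epsilon_{b)}$ defines a map $E_1\to E_0$. Its kernel $L$ consists of the gauge invariant expressions. The flat conformal deformation complex is exact on polynomials \cite{GG}. Dually, $L$ is generated over $\cD$ by the linearized Weyl tensor $W(h)$, and there is an exact sequence
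\begin{equation}\label{res}
0\to L\to E_1\to E_0\to T\to0 .
\end{equation}
Here $T$, the dual of the space of conformal Killing fields, is a finite dimensional $\fg$-module.

The degree zero part of $\cP$ is the polynomial algebra on the Taylor coefficients of the metric in normal coordinates. The class of $X\in I^r$ modulo $I^{r+1}$ is its term of order $r$ in the expansion around the flat metric. This term is a polynomial in the derivatives of the linearized Riemann tensor. If $X$ is reduced, it is also invariant under linearized rescalings, so it lies in $\Sym^rL$. Conversely, the products of $r$ factors $D\cdots DW$ give all of $\Sym^rL$. Since $D$ and $K$ are derivations,
$$
(\cR^0\cap I^r)/(\cR^0\cap I^{r+1})=\Sym^rL
$$
as $\fg$-modules. Moreover $L$ is a quotient of $\sM(2,(2,2))$, where we omit trailing zeros in Lorentz types.

We need three facts about the Lorentz types in $L$. First, they have at most two rows, since this holds in $E_1$. Next, replace $D$ by a non-null momentum $k$. A gauge invariant expression then depends only on the transverse trace-free part $\Pi h$, which is irreducible under the stabilizer of $k$. Schur's lemma gives the other two facts: $L$ contains no covector, and its homogeneous symmetric trace-free tensors of rank two have the form $c\,\Box^j\Pi h$.

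In particular
$$
O(h)=\Box^{d/2}\,\Pi h
$$
is, up to a nonzero factor, the linearization of the Fefferman--Graham obstruction tensor. That tensor is conformally covariant \cite{GH,FG}, so $K_cO_{ab}=0$. The differential operator $O$ is formally self-adjoint, and
\begin{equation}\label{WO}
D^aO_{ab}=0,\qquad W\circ O=\Box^{d/2}\,W .
\end{equation}
Let $B\subset L$ be the submodule generated by $O$, and put
$$
\bar L=L/B,\qquad B_r=B\cdot\Sym^{r-1}L .
$$
Then $\Sym^r\bar L=\Sym^rL/B_r$, and the weights in $B_r$ are at least $d+2(r-1)$.

\begin{lemma}\label{simple}
The $\fg$-module $\bar L$ is simple. For $s\geq2$ the operator $\Box$ is injective on $\Sym^s\bar L$.
\end{lemma}

\begin{proof}
The lowest weight space of a nonzero proper submodule is annihilated by $K$ and has weight $\De'>2$. For each Lorentz type in it, the list \eqref{list} must agree up to order and signs with
\begin{equation}\label{adj}
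\big(\tfrac d2+1,\ \tfrac d2,\ \tfrac d2-2,\ \tfrac d2-3,\ \dots,\ 0\big).
\end{equation}
For types with at most two rows the possibilities are $(d-2,(2,2))$, $(d,(2))$ and $(d+1,(1))$. The last two do not occur in $\bar L$, by the facts above.

The first would give a map $\sM(d-2,(2,2))\to\bar L$ which is injective in weight $d-2$. Its kernel contains the three-row types of weight $d-1$, so these are annihilated by $K$. This is impossible, because $\frac d2-1$ is not an entry of \eqref{adj}. Hence $\bar L$ is simple.

By \eqref{WO}, $\Box^{d/2}$ annihilates the finitely generated $\cD$-module $\bar L$. Its associated primes are invariant under $SO(d,\bC)$, so they can only be $(\Box)$ and $\mathfrak m=(D_1,\dots,D_d)$. The elements annihilated by a power of $\mathfrak m$ form a finite dimensional $\fg$-submodule. It is zero, since $\Lambda$ is traceless on it and has only positive eigenvalues. So $(\Box)$ is the only associated prime.

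Filter $\bar L$ by the kernels of the powers of $\Box$. The successive quotients embed in $\bar L$. They are thus torsion free over the domain $\cD/(\Box)$, and embed in free modules over it. Consequently $\bar L^{\otimes s}$ has a finite filtration whose quotients embed in free modules over $(\cD/(\Box))^{\otimes s}$. This ring is the domain of polynomial functions of $s$ complex null momenta $k_1,\dots,k_s$. The operator $\Box$ acts as $(k_1+\dots+k_s)^2$, which is a nonzero element of it for $s\geq2$.
\end{proof}

\subsection{Conserved currents}

A covector $X_a$ is \emph{conserved} if $D^aX_a=0$, and \emph{trivial} if $X_a=D^bZ_{ab}$ for an antisymmetric tensor $Z$. Conserved covectors in $N$ modulo trivial ones are the scalars in the Koszul homology $H_1(N)$, where $H_q(N)=\operatorname{Tor}_q^{\cD}(\bC,N)$.

\begin{lemma}\label{off}
Every conserved covector in $\Sym^rL$ is trivial.
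\end{lemma}

\begin{proof}
Tensor \eqref{res} with a module $N$. The two middle terms are free, so $H_q(L\otimes N)\cong H_{q+2}(T\otimes N)$ for $q\geq1$, equivariantly. Applying this $r$ times gives $H_1(L^{\otimes r})\cong H_{2r+1}(T^{\otimes r})$.

By Kostant's theorem \cite{Ko}, every Lorentz type in $H_q$ of a finite dimensional $\fg$-module has at least $\min(q,d-q)$ rows. Scalars therefore occur only for $q=0$ and $q=d$. Both are even, while $2r+1$ is odd. Finally, $\Sym^rL$ is a direct summand of $L^{\otimes r}$.
\end{proof}

The next proof follows Noether's correspondence between conservation laws and symmetries, in the manner of \cite{BBH}.

\begin{lemma}\label{on}
For $\De\le2d-2$, every conserved covector of weight $\De-1$ in $\Sym^r\bar L$ is trivial.
\end{lemma}

\begin{proof}
There are no covectors for $r\le1$, so let $r\geq2$. By Lemma \ref{off} it suffices to find a conserved lift to $\Sym^rL$.

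Any lift $X_a$ has $D^aX_a\in B_r$. We move all derivatives off $O$ by the Leibniz rule, which changes $X_a$ by a covector in $B_r$, and obtain
\begin{equation}\label{noether}
D^aX_a=O^{ab}Y_{ab}.
\end{equation}
Here $Y$ is a symmetric trace-free tensor in $\Sym^{r-1}L$ of weight $\De-d\le d-2$. The Euler--Lagrange derivative of the right hand side with respect to $h$ must vanish.

If $r=2$, then $Y=c\,\Box^j\Pi h$. The Euler--Lagrange derivative is $2c\,\Box^{j+d/2}\Pi h$, so $c=0$ and $X_a$ is conserved.

Let $r\geq3$. Varying the factor $O$ contributes $O(Y)$, and varying $Y$ contributes elements of $B_{r-1}$. Thus $O(Y)=0$ in $\Sym^{r-1}\bar L$. By \eqref{WO} and Lemma \ref{simple}, also $W(Y)=0$ there. The weight of $W(Y)$ is at most $d$, while $B_{r-1}$ starts in weight at least $d+2$. Hence $W(Y)=0$ already in $\Sym^{r-1}L$. The substitution $h\mapsto Y$ therefore defines a $\cD$-linear map $E_1/L\to\Sym^{r-1}L$.

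By \eqref{res}, this map extends to $E_0$ provided $\Ext^1_\cD(T,\Sym^{r-1}L)=0$. Now $L^{\otimes(r-1)}$ is the kernel of a map between free modules, namely the one that applies $E_1\to E_0$ to each factor of $E_1^{\otimes(r-1)}$ in turn. As $T$ has finite length, $\Ext^0_\cD(T,\cdot)$ and $\Ext^1_\cD(T,\cdot)$ vanish on free modules. The long exact sequence then gives $\Ext^1_\cD(T,L^{\otimes(r-1)})=0$, and the same follows for the direct summand $\Sym^{r-1}L$.

The extension shows that $Y_{ab}$ is the trace-free part of $D_{(a}\epsilon_{b)}$ for a covector $\epsilon$ in $\Sym^{r-1}L$. By \eqref{WO} and \eqref{noether}, $X_a-O_{ab}\epsilon^b$ is a conserved lift.
\end{proof}

\begin{proof}[Proof of Proposition \ref{window}]
The map which exchanges $D_a$ and $K_a$, fixes $\Lambda$ and sends $J$ to $-J$ is an antiautomorphism of $\fg$. It makes the graded dual of $\bar L$ a simple module with the same lowest weight space as $\bar L$, so the two are isomorphic. Hence $\bar L$, and with it $\Sym^r\bar L$, carries a Lorentz invariant bilinear form, nondegenerate on each weight space, for which $K_a$ is adjoint to $D_a$.

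In $\Sym^r\bar L$, the complex
$$
\{\text{scalars}\}\xrightarrow{\ K\ }\{\text{covectors}\}\xrightarrow{\ K\wedge\ }\{\text{antisymmetric tensors of rank two}\},
$$
taken in weights $\De,\De-1,\De-2$, is thus dual to the complex of divergences. The latter is exact in the middle by Lemma \ref{on}. So every closed covector of weight $\De-1$ in $\Sym^r\bar L$ is exact.

Given a closed covector of weight $\De-1$ in $\Sym^rL$, we may therefore subtract an exact one and assume that it lies in $B_r$. This submodule has no weight below $d$, so neither exception of Lemma \ref{central} occurs in it. The covector is then exact.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BBH} G.~Barnich, F.~Brandt, M.~Henneaux, \emph{Local BRST cohomology in gauge theories}, Phys. Rep. {\bf 338} (2000) 439.

\bibitem{Bo} N.~Boulanger, \emph{A Weyl-covariant tensor calculus}, arXiv:hep-th/0412314.

\bibitem{BDF} R.~Brunetti, M.~D\"utsch, K.~Fredenhagen, \emph{Perturbative algebraic quantum field theory and the renormalization groups}, Adv. Theor. Math. Phys. {\bf 13} (2009) 1541.

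\bibitem{BFV} R.~Brunetti, K.~Fredenhagen, R.~Verch, \emph{The generally covariant locality principle}, Commun. Math. Phys. {\bf 237} (2003) 31.

\bibitem{CO} W.~Casselman, M.~S.~Osborne, \emph{The $\mathfrak n$-cohomology of representations with an infinitesimal character}, Compositio Math. {\bf 31} (1975) 219.

\bibitem{DKU} A.~Das, A.~Konechny, N.~B.~Umasankar, \emph{OPE and correlation functions in a generally covariant form}, arXiv:2608.28743.

\bibitem{DF} Y.~D\'ecanini, A.~Folacci, \emph{Off-diagonal coefficients of the DeWitt--Schwinger and Hadamard representations of the Feynman propagator}, Phys. Rev. D {\bf 73} (2006) 044027; \emph{Hadamard renormalization of the stress-energy tensor for a quantized scalar field in a general spacetime of arbitrary dimension}, Phys. Rev. D {\bf 78} (2008) 044025.

\bibitem{FLP} K.~Farnsworth, M.~A.~Luty, V.~Prilepina, \emph{Weyl versus conformal invariance in quantum field theory}, arXiv:1702.07079.

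\bibitem{FG} C.~Fefferman, C.~R.~Graham, \emph{The Ambient Metric}, Ann. of Math. Studies 178, Princeton (2012).

\bibitem{FZ} M.~B.~Fr\"ob, J.~Zahn, \emph{The Weyl anomaly in interacting quantum field theory on curved spacetimes}, arXiv:2504.17854.

\bibitem{GG} J.~Gasqui, H.~Goldschmidt, \emph{D\'eformations infinit\'esimales des structures conformes plates}, Progr. Math. 52, Birkh\"auser (1984).

\bibitem{GH} C.~R.~Graham, K.~Hirachi, \emph{The ambient obstruction tensor and $Q$-curvature}, arXiv:math/0405068.

\bibitem{HW01} S.~Hollands, R.~M.~Wald, \emph{Local Wick polynomials and time ordered products of quantum fields in curved spacetime}, Commun. Math. Phys. {\bf 223} (2001) 289.

\bibitem{HW05} S.~Hollands, R.~M.~Wald, \emph{Conservation of the stress tensor in perturbative interacting quantum field theory in curved spacetimes}, Rev. Math. Phys. {\bf 17} (2005) 227.

\bibitem{Hu} J.~E.~Humphreys, \emph{Representations of Semisimple Lie Algebras in the BGG Category $\mathcal O$}, Grad. Stud. Math. 94, AMS (2008).

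\bibitem{Ko} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. {\bf 74} (1961) 329.

\bibitem{Lu} M.~Ludewig, \emph{Asymptotic expansions and conformal covariance of the mass of conformal differential operators}, arXiv:1612.02304.

\bibitem{Mo} V.~Moretti, \emph{Comments on the stress-energy tensor operator in curved spacetime}, Commun. Math. Phys. {\bf 232} (2003) 189.

\bibitem{PR} T.~Parker, S.~Rosenberg, \emph{Invariants of conformal Laplacians}, J. Differential Geom. {\bf 25} (1987) 199.

\bibitem{Pi} N.~Pinamonti, \emph{Conformal generally covariant quantum field theory: The scalar field and its Wick products}, Commun. Math. Phys. {\bf 288} (2009) 1117, arXiv:0806.0803.

\bibitem{Ra} M.~J.~Radzikowski, \emph{Micro-local approach to the Hadamard condition in quantum field theory on curved space-time}, Commun. Math. Phys. {\bf 179} (1996) 529.

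\bibitem{SV} H.~Sahlmann, R.~Verch, \emph{Microlocal spectrum condition and Hadamard form for vector-valued quantum fields in curved spacetime}, Rev. Math. Phys. {\bf 13} (2001) 1203.

\bibitem{Wu} F.~Wu, \emph{Note on Weyl versus conformal invariance in field theory}, arXiv:1704.05210.

\end{thebibliography}

\end{document}
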